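\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Particle method for the Vlasov-Poisson-Landau system]{On the convergence of a deterministic particle method for the Vlasov-Poisson-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

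\begin{abstract}
Deterministic particle methods for collisional plasmas replace the Landau operator by a force computed from a mollified entropy. We prove that a method of this type converges to the spatially inhomogeneous Vlasov-Poisson-Landau system with Coulomb collisions, in three space and three velocity dimensions. The result holds for large data with Maxwellian tails, as long as the solution stays smooth. The error is of second order in the mollification length and polynomially many particles suffice. The main obstacle is that mollification does not commute with transport, while there is no dissipation in the space variable. For Bessel kernels we bound the resulting commutator by the relative entropy alone. Several species with arbitrary masses are covered too.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Vlasov-Poisson-Landau system
\begin{equation}\label{eq:VPL}
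\p_t f+v\cdot\nabla_x f+E[f]\cdot\nabla_v f=\DIV_v\big(a[f]\nabla_v f-f\,a[\nabla_v f]\big)
\end{equation}
for $z=(x,v)\in\Omega=\T^3\times\R^3$, where $\T=\R/\mathbb{Z}$. For a scalar or vector function $h$ we write
$$
a[h]=A\ast_v h,\qquad A(\xi)=\frac1{|\xi|}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
$$
The field is $E[h]=-\nabla_x\Phi[h]$ with $\Phi[h]=\kappa\,\mathcal G\ast\int h\diff v$, where $\mathcal G$ is the zero-mean Green function of $-\Delta_x$ on $\T^3$ and $\kappa\in\R$. The value $\kappa=1$ describes a plasma and $\kappa=0$ gives the inhomogeneous Landau equation. Operators $\nabla$, $\Delta$, $\DIV$ without a subscript act in $z$, and $\jv=(1+|v|^2)^{1/2}$.

The right-hand side of \eqref{eq:VPL} equals $\DIV_v(f\,U[\nabla_v\log f,f])$, where $U[s,h]=a[h]s-a[sh]$. Collisions thus act as a force, which makes sense for particles once $\log f$ is regularized. This is the principle of the method of Carrillo, Hu, Wang and Wu \cite{CHWW} for the homogeneous equation, and of its extension to inhomogeneous plasmas by Bailo, Carrillo and Hu \cite{BCH}. We study the following version.

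Fix an integer $m\ge4$ and let $\omega$ be the Bessel kernel on $\R^6$, defined by $(1-\Delta)^m\omega=\delta_0$. Fix smooth radial functions $\psi,\chi$ on $\R^3$ such that $\psi$ is a probability density supported in the unit ball, $0\le\chi\le1$, $\chi=0$ near the origin and $\chi=1$ outside the unit ball. For small $\eps>0$ let
$$
\omega_\eps(z)=\eps^{-6}\omega(z/\eps),\qquad \psi_\eps(x)=\eps^{-3}\psi(x/\eps),\qquad A_\eps(\xi)=\chi(\xi/\eps)A(\xi).
$$
In convolutions, functions and measures on $\Omega$ are extended periodically in $x$. For a measure $\nu$ we put $E_\eps[\nu]=\psi_\eps\ast E[\nu]$ and
$$
a_\eps[\nu](z)=\int\psi_\eps(x-x_*)A_\eps(v-v_*)\diff\nu(z_*),\qquad U_\eps[s,\nu]=a_\eps[\nu]s-a_\eps[s\nu].
$$
The particles $z_p=(x_p,v_p)$, $1\le p\le N$, have fixed weights $w_p>0$ and solve
\begin{equation}\label{eq:scheme}
\begin{gathered}
\dot x_p=v_p,\qquad \dot v_p=E_\eps[\mu](x_p)-U_\eps[\nabla_v\omega_\eps\ast\log g,\mu](z_p),\\
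\mu=\sum_{p=1}^N w_p\delta_{z_p},\qquad g=\omega_\eps\ast\mu .
\end{gathered}
\end{equation}
This system is globally well posed (Section~\ref{sect:kernel}). The matrix $A_\eps$ is even and nonnegative, and $A_\eps(\xi)\xi=0$. Hence mass, momentum and the total energy (with potential $\kappa\,\psi_\eps\ast\mathcal G$) are conserved, and the collision force decreases $\int g\log g$. The question is whether $\mu$ converges to $f$ when $N\to\infty$ and $\eps\to0$.

The natural quantity to estimate is the relative entropy
$$
H(g|f)=\int_\Omega\Big(g\log\frac gf-g+f\Big)\diff z .
$$
Two obstacles appear. First, $H$ sees only the mollified density, and $g$ does not solve a closed transport equation. The commutator between $\omega_\eps\ast$ and the transport contains $x$-derivatives, which the collisions do not dissipate. Second, the limiting collisions are local in $x$. An entropy error $H$ can perturb the Lipschitz constant of the collision force by $\eps^{-5/2}\sqrt H$, and this is unbounded at the expected size $H\simeq\eps^4$. We remove the first obstacle with a commutator estimate that needs no dissipation (Lemma~\ref{lem:comm}). For the second, we compare $g$ with a corrected solution that is accurate to higher order.

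\begin{Ass}\label{ass:f}
The function $f\in C^1([0,T];\mathcal S(\Omega))$ is a nonnegative solution of \eqref{eq:VPL}, where $\mathcal S(\Omega)$ is the Schwartz space. Its initial value is a probability density of the form
$$
f_0=\exp\big(-\beta|v|^2/2+\lambda_0\big),
$$
where $\beta>0$ and each derivative of $\lambda_0$ of order at least one is bounded.
\end{Ass}

No smallness is required, and the logarithmic bounds concern only the initial time. The assumption allows the usual Landau damping and two-stream data, namely finite sums $\sum_i n_i(x)e^{-\beta|v-V_i|^2/2}$ with smooth $n_i>0$ and $V_i\in\R^3$. For the existence theory of \eqref{eq:VPL}, which we do not use, see \cite{HST,Flynn} for large data and short times and \cite{Guo} for global solutions near a Maxwellian.

\begin{Ass}\label{ass:particles}
The initial particles satisfy
$$
\int_\Omega\jv^2\Big(\sqrt{g(0)}-\sqrt{\omega_\eps\ast f_0}\Big)^2\diff z\le\frac{\eps^5}{|\log\eps|^2}.
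$$
\end{Ass}

This holds with probability tending to one for $N\ge\eps^{-11-\theta}$ independent samples, for any $\theta>0$. It also holds for a lattice with $N\le C\eps^{-6-18/(2m-1)}|\log\eps|^3$ points. See Lemmas~\ref{lem:iid} and~\ref{lem:grid}.

\begin{thm}\label{thm:main}
Let $f$ satisfy Assumption~\ref{ass:f}. There are $\eps_0,C>0$, depending only on $f,T,\kappa,m,\psi,\chi$, with the following property. If $\eps\le\eps_0$, every solution of \eqref{eq:scheme} satisfying Assumption~\ref{ass:particles} obeys, for all $t\in[0,T]$,
\begin{equation}\label{eq:main}
H(g|f)\le C\eps^4,\qquad \|g-f\|_{L^1(\Omega)}+\|E_\eps[\mu]-E[f]\|_{L^2(\T^3)}\le C\eps^2 .
\end{equation}
Moreover, there is a function $f_1\not\equiv0$, independent of $\eps$ and of the particles, such that
\begin{equation}\label{eq:expansion}
\sup_{t\le T}\|g-f-\eps^2f_1\|_{L^1(\Omega)}\le C\eps^{5/2}.
\end{equation}
\end{thm}

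By \eqref{eq:expansion}, the order $\eps^2$ for $g$ is optimal. Since $\omega$ is even, \eqref{eq:main} also gives $|\int\varphi\diff\mu-\int\varphi f|\le C\eps^2\|\varphi\|_{C^2}$. For lattice data and any $\theta>0$, the error is $O(N^{-1/3+\theta})$ if $m$ is large enough. The argument extends to plasmas with several species (Theorem~\ref{thm:system}).

The scheme \eqref{eq:scheme} is not identical to the implementation in \cite{BCH}. It uses the entropy $\int g\log g$ of \cite{CHWW}, a mollifier that is radial in phase space, a gridless electrostatic field, and a cutoff of $A$ that disappears with $\eps$. Product mollifiers and the coupling with Maxwell's equations are not treated here.

We now compare with earlier work. Deterministic particles for diffusion were introduced in \cite{DM,LMG} and given a variational form in \cite{CCP}. Convergence results for linear diffusion can be found in \cite{CJT,CESW,DGW}. In \cite{ABPR}, the resolvent kernel $(1-\eps^2\Delta)^{-1}$ is used to obtain a second order nonlocal-to-local limit for the heat equation.

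For the homogeneous Landau equation, the regularized model is analysed in \cite{CDDW}, and the limit $N\to\infty$ at fixed $\eps$ is proved in \cite{CDW} for potentials less singular than the Coulomb one. Kim, Lee and Son \cite{KLS} obtained a joint limit for a score-matching method in the homogeneous Coulomb case, for short times and small perturbations of a Maxwellian. Relative entropy was used for the homogeneous equation in \cite{Ilin,Tabary}, and for the stochastic Kac system in \cite{FW}.

In the inhomogeneous case, schemes are designed and tested in \cite{BCH,FPKA,IH}. The Landau equation with collisions delocalized in $x$ is studied in \cite{DH,GGPTZ}, where its local limit is discussed at a formal level. To our knowledge, convergence of a deterministic particle method to the inhomogeneous Landau equation, with or without a field, had not been proved.

Several of our tools come from elsewhere. Bounding a commutator by a further mollification of the mollified density is a technique of Elbar, Perthame and Skrzeczkowski \cite{EPS}, who assume $(|z|+|z|^2)|\nabla\omega|\le C\,\omega\ast k$ with $k$ integrable. Related conditions in Fourier variables are due to Oelschl\"ager \cite{Oel}. Lemma~\ref{lem:identity} is an exact, signed form of this technique. Kernels with $|\nabla\omega|\le C\omega$ appear in \cite{CDDW}. Closing a nonlinear stability estimate with a corrected solution is Strang's method \cite{Strang}, and the weight containing $\Phi$ in Proposition~\ref{prop:log} is a device of Guo \cite{Guo}.

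Section~\ref{sect:kernel} contains the properties of $\omega$ and the examples of initial particles. In Section~\ref{sect:estimates} we estimate $\log f$ and construct the corrected solution. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof} and extended to several species in Section~\ref{sect:system}. Appendix~\ref{app:linear} recalls the linear theory that we need. Throughout, $\eps$ is small, and constants do not depend on $\eps$ or on the particles.

\section{The kernel and examples of particles satisfying Assumption~\ref{ass:particles}}\label{sect:kernel}

For a kernel $K$ on $\R^6$ we write $K_\eps=\eps^{-6}K(\cdot/\eps)$. Let $k(z)=|z|^{-5}e^{-3|z|/4}$, so that $k(z)e^{|z|/2}$ is integrable.

\begin{lem}\label{lem:kernel}
The kernel $\omega$ is a bounded, positive, radial probability density, and $|\nabla\omega|\le\omega$. Moreover $\omega\in W^{2m-1,1}(\R^6)$, and for $z\ne0$
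$$
|\p^\gamma\omega|\le Ck\quad\text{if }|\gamma|\le2m-1,\qquad |z|\,|\p^\gamma\omega|\le Ck\quad\text{if }|\gamma|=2m .
$$
\end{lem}

\begin{proof}
We have $\omega=c\,r^\nu \mathrm K_\nu(r)$, where $r=|z|$, $\nu=m-3\ge1$ and $\mathrm K_\nu$ is the modified Bessel function, see \cite{AS}. The gradient bound follows from $(r^\nu \mathrm K_\nu)'=-r^\nu \mathrm K_{\nu-1}$ and $0<\mathrm K_{\nu-1}\le \mathrm K_\nu$. Near the origin, $\omega=\varphi_1(r^2)+\varphi_2(r^2)\,r^{2m-6}\log r$ with $\varphi_1,\varphi_2$ analytic. At infinity, each derivative of $\omega$ is bounded by $e^{-r}$ times a power of $r$. The remaining claims follow.
\end{proof}

Since the weights are positive, Lemma~\ref{lem:kernel} gives for any configuration of particles
\begin{equation}\label{eq:loglip}
|\nabla\log g|\le1/\eps,\qquad g\le C\eps^{-6}\mu(\Omega).
\end{equation}
Likewise $\sum_p|\nabla_{z_p}\log g|\le1/\eps$. Hence the accelerations in \eqref{eq:scheme} are bounded Lipschitz functions of $(z_1,\dots,z_N)$, and \eqref{eq:scheme} has a unique global solution.

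We write $L=(1-\eps^2\Delta)^m$ for the inverse of $\omega_\eps\ast$. In particular $\mu=Lg$.

\begin{lem}\label{lem:identity}
There are kernels $K^\alpha$ with $|K^\alpha|\le Ck$, each a linear combination of derivatives of $\omega$ of order at most $2m-1$, with the following property. If $B$ is a smooth vector field with bounded derivatives of orders $1,\dots,2m$ and $h\in L^1(\Omega)$, then
\begin{equation}\label{eq:identity}
\omega_\eps\ast(B\,Lh)=Bh+\cC_Bh,\qquad \cC_Bh:=\sum_{1\le|\alpha|\le2m}\eps^{|\alpha|}K^\alpha_\eps\ast(h\,\p^\alpha B).
\end{equation}
\end{lem}

\begin{proof}
Write $L=P(\eps\p)$, where $P$ is a polynomial of degree $2m$. The transposed Leibniz formula is
$$
B\,P(\eps\p)h=\sum_{|\alpha|\le 2m}\frac{(-\eps)^{|\alpha|}}{\alpha!}P^{(\alpha)}(\eps\p)(h\,\p^\alpha B).
$$
We convolve it with $\omega_\eps$ and set $K^\alpha=\frac{(-1)^{|\alpha|}}{\alpha!}P^{(\alpha)}(\p)\omega$.
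\end{proof}

We call a function $W>0$ on $\Omega$ \emph{slowly varying} if $|\nabla\log W|\le1/(2\eps)$.

\begin{lem}\label{lem:weights}
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $W$ is slowly varying, then $k_\eps\ast W\le CW$, $W\le C\,\omega_\eps\ast W$, and
\begin{equation}\label{eq:weightedL2}
\|(\eps\p)^\gamma\omega_\eps\ast h\|_{L^2(1/W)}\le C\|h\|_{L^2(1/W)}\qquad\text{for }|\gamma|\le2m .
\end{equation}
\item Let $0<F\le Ce^{-\beta|v|^2/4}$ and $|\nabla F|\le C\jv F$. Then $W_F:=F+\eps^8e^{-\jv}$ is slowly varying for small $\eps$, and $\jv^jF\le C_j|\log\eps|^jW_F$ for every $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $e^{-|y|/2\eps}\le W(z-y)/W(z)\le e^{|y|/2\eps}$. This gives the pointwise bounds and, by Young's inequality, \eqref{eq:weightedL2} for $|\gamma|<2m$. For $|\gamma|=2m$, the operator $\mathcal T=(\eps\p)^\gamma\omega_\eps\ast$ has norm at most one on $L^2(\Omega)$ by Plancherel's theorem. The operator $W^{-1/2}\mathcal TW^{1/2}-\mathcal T$ has a kernel bounded by
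$$
\frac{|y|}{4\eps}\,e^{|y|/4\eps}\,|(\p^\gamma\omega)_\eps(y)|\le Ce^{|y|/4\eps}k_\eps(y),
$$
where $y$ is the difference of the two variables. This function is bounded in $L^1(\R^6)$.

(ii) The bound on $\jv^jF$ is clear where $\jv\le|\log\eps|$. Elsewhere $\jv^jF\le C_je^{-9\jv}\le C_j\eps^8e^{-\jv}$. The case $j=1$ gives $|\nabla\log W_F|\le C|\log\eps|$.
\end{proof}

In the two examples we write $\bar g=\omega_\eps\ast f_0$, so that $\bar g\le Ce^{-\jv}$. We use the inequality $(\sqrt y-\sqrt{\bar g})^2\le\min\{|y-\bar g|,|y-\bar g|^2/\bar g\}$ for $y\ge 0$.

\begin{lem}\label{lem:iid}
Let $w_p=1/N$ and let the $z_p(0)$ be independent with law $f_0$. If $N\ge\eps^{-11-\theta}$ with $\theta>0$, then Assumption~\ref{ass:particles} fails with probability at most $C_\theta\,\eps^\theta|\log\eps|^7$.
\end{lem}

\begin{proof}
The variable $g(0,z)$ has mean $\bar g(z)$ and variance at most $C\bar g(z)/(N\eps^6)$. Therefore
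$$
\mathbb E\int\jv^2\big(\sqrt{g(0)}-\sqrt{\bar g}\big)^2\le C\int\jv^2\min\{e^{-\jv},\eps^{5+\theta}\}\le C_\theta\,\eps^{5+\theta}|\log\eps|^5,
$$
and Markov's inequality applies.
\end{proof}

\begin{lem}\label{lem:grid}
Let $1/\ell$ be an integer, with $0<\ell\le\eps^{1+3/(2m-1)}$. Place the particles at the points of $\ell\,\mathbb Z^6$ in $\Omega$ with $|v|\le|\log\eps|$, and let $w_p=\ell^6f_0(z_p(0))$. Then Assumption~\ref{ass:particles} holds for small $\eps$.
\end{lem}

\begin{proof}
Let $\tilde g$ be the mollified density of the full lattice, without the restriction on $v$. Then $\tilde g\ge g(0)$, and the Gaussian decay of $f_0$ gives $\int\jv^2(\tilde g-g(0))\le C\eps^8$.

Let $j=2m-1\ge7$ and $\varphi(y)=\omega_\eps(z-y)f_0(y)$. The Poisson summation formula, Lemma~\ref{lem:kernel} and Lemma~\ref{lem:weights} give
\begin{align*}
|\tilde g(z)-\bar g(z)|&\le C\ell^j\|\nabla^j\varphi\|_{L^1(\R^6)}\le C(\ell/\eps)^j\,k_\eps\ast(\jv^jf_0)(z)\\
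&\le C\eps^3|\log\eps|^jW_{f_0}(z)\le\vartheta\,\big(\bar g(z)+\eps^8e^{-\jv}\big),
\end{align*}
where $\vartheta=C\eps^3|\log\eps|^j\le1$. Distinguishing which of the last two terms is larger, we get $(\sqrt{\tilde g}-\sqrt{\bar g})^2\le4\vartheta^2\bar g+2\eps^8e^{-\jv}$. So the integral in Assumption~\ref{ass:particles} is at most $C\eps^6|\log\eps|^{2j}$.
\end{proof}

\section{Uniform estimates for \eqref{eq:VPL} and the corrected solution}\label{sect:estimates}

Let $\|\varphi\|_{j,n}=\max_{|\gamma|\le j}\sup_\Omega\jv^{-n}|\p^\gamma\varphi|$. We denote by $\cP_n$ the space of functions on $[0,T]\times\Omega$ whose $z$-derivatives of all orders are continuous and which satisfy $\sup_t\|\varphi(t)\|_{j,n}<\infty$ for every $j$. We set $\cP=\bigcup_n\cP_n$. The symbol $\cO(\eps^j)$ stands for $\eps^j$ times a family bounded in some $\cP_n$. We write $\cO_0(\eps^j)$ when $n=0$.

Since $\sum_{i,j}\p_i\p_jA_{ij}=-8\pi\delta_0$, equation \eqref{eq:VPL} can be written as
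\begin{equation}\label{eq:nondiv}
\mathcal Lf=8\pi f^2,\qquad \mathcal L:=\p_t+v\cdot\nabla_x+E[f]\cdot\nabla_v-a[f]:\nabla_v^2 .
\end{equation}
By Assumption~\ref{ass:f}, the functions $\Phi=\Phi[f]$, $\p_t\Phi$ and $a[f]$ belong to $\cP_0$. The identity $A(v-v_*)v=A(v-v_*)v_*$ shows that also
\begin{equation}\label{eq:av}
a[f]v\in\cP_0,\qquad v\cdot a[f]v\in\cP_0 .
\end{equation}

\begin{proposition}\label{prop:log}
Under Assumption~\ref{ass:f}, $f=\exp(-\beta|v|^2/2+\lambda)$ with $\lambda\in\cP_1$ and $\nabla\lambda\in\cP_0$.
\end{proposition}

\begin{proof}
Let $\theta(v)=\lambda_0(0,v)$ and
$$
\Psi=\exp\big(-\beta(|v|^2/2+\Phi)+\theta\big),\qquad \mathsf p=\nabla_v\log\Psi=-\beta v+\nabla_v\theta .
$$
Because $E[f]=-\nabla_x\Phi$, the terms containing $v\cdot E[f]$ cancel, and
$$
\frac{\mathcal L\Psi}{\Psi}=-\beta\p_t\Phi+E[f]\cdot\nabla_v\theta-a[f]:(\nabla_v\mathsf p+\mathsf p\otimes\mathsf p).
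$$
By \eqref{eq:av}, this function and $a[f]\mathsf p$ belong to $\cP_0$. The function $h_0=f_0/\Psi(0)$ belongs to $\cP_0$ and has a positive infimum. Lemma~\ref{lem:linear} gives a solution $h\in\cP_0$ of
$$
\mathcal Lh-2(a[f]\mathsf p)\cdot\nabla_vh=\Big(8\pi f-\frac{\mathcal L\Psi}{\Psi}\Big)h,\qquad h(0)=h_0,
$$
and $h\ge e^{-Ct}\inf h_0$ by comparison. Both $\Psi h$ and $f$ are bounded solutions of the linear equation $\mathcal L\varphi=8\pi f\varphi$ with the same initial value, so they coincide. Thus $\lambda=-\beta\Phi+\theta+\log h$, which has the stated properties.
\end{proof}

In particular $\p^\gamma f/f\in\cP_{|\gamma|}$. Since $U[v,\cdot]=0$, equation \eqref{eq:VPL} becomes
\begin{equation}\label{eq:b}
\p_tf+\DIV(bf)=0,\qquad b=\big(v,\;E[f]-U[\nabla_v\lambda,f]\big),\qquad \nabla b\in\cP_0 ,
\end{equation}
and so $\p_t\lambda\in\cP$. From now on we write $\varpi=1+\eps\jv$. The next result provides a density $F$ such that $LF$ solves the continuity equation associated with \eqref{eq:scheme}, up to an error of order $\eps^4$.

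\begin{proposition}\label{prop:F}
There are $\phi\in\cP$ with $\phi(0)=m\Delta f_0/f_0$ and positive functions $F=F_\eps$ with the following properties. Set
$$
s=\nabla_v\omega_\eps\ast\log F+\beta v,\qquad \bar b=\big(v,\;E_\eps[LF]-U_\eps[s,LF]\big).
$$
Then, uniformly in $\eps$:
\begin{enumerate}[label=(\Alph*)]
\item\label{FA} $\log(F/f)=\cO_0(\eps)$, $\log(F/f)=\eps^2\phi+\cO(\eps^4)$ and $\p_t\log F=\cO(1)$,
\item\label{FB} $C^{-1}e^{-\beta|v|^2}\le F\le Ce^{-\beta|v|^2/4}$ and $|\nabla^jF|\le C_j\jv^jF$,
\item\label{FC} $s$ and $\nabla\bar b$ are bounded in $\cP_0$,
\item\label{FD} $|\p_tF+\DIV(\bar bF)|\le C\varpi F$,
\item\label{FE} $r:=\p_tLF+\DIV(\bar b\,LF)=f\,\cO(\eps^4)$ and $LF(0)=f_0\,(1+\cO(\eps^4))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Expansion of the operators.} The kernels $\omega$ and $\psi$ are radial, and
$$
A-A_\eps=\eps^2\cdot\eps^{-3}\big((1-\chi)A\big)(\cdot/\eps),
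$$
where $(1-\chi)A$ is even, integrable and compactly supported. Define $c_\psi=\frac16\int|x|^2\psi$ and $c_\chi I=\int(1-\chi)A$. For $\varphi=\cO(1)$ and $h=f\varphi$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
\omega_\eps\ast\varphi&=\varphi+m\eps^2\Delta\varphi+\cO(\eps^4),\\
E_\eps[h]&=E[h]+\eps^2c_\psi\Delta_xE[h]+\cO_0(\eps^4),\\
a_\eps[h]&=a[h]+\eps^2\big(c_\psi\Delta_xa[h]-c_\chi Ih\big)+\cO_0(\eps^4).
\end{aligned}
\end{equation}
Here $h$ is bounded in $\mathcal S(\Omega)$, so $E[h]$ and $a[h]$ are $\cO_0(1)$.

\underline{Proof of \ref{FA}--\ref{FD}.} For now let $\phi$ be any function with $\phi,\p_t\phi\in\cP_n$ for some $n$. Take $\zeta\in C_c^\infty(\R^3)$ equal to one on the unit ball, and set
$$
\phi^\eps=\zeta\big(\eps^{1/(n+1)}v\big)\,\phi,\qquad F=f\exp(\eps^2\phi^\eps).
$$
On the support of $\phi^\eps$ we have $\eps\jv^{n+1}\le C$, so $\eps\jv\phi^\eps$ and $\eps\p_t\phi^\eps$ are $\cO_0(1)$. On the support of $\phi^\eps-\phi$ we have $\eps\jv^{n+1}\ge1$, so $\phi^\eps-\phi$ and its time derivative are $\cO(\eps^j)$ for every $j$. Together with Proposition~\ref{prop:log}, this proves \ref{FA} and \ref{FB}. It also gives
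\begin{equation}\label{eq:LF}
\begin{aligned}
LF&=f+\eps^2(f\phi-m\Delta f)+f\,\cO(\eps^4),\\
s&=\omega_\eps\ast\nabla_v(\lambda+\eps^2\phi^\eps)=\nabla_v\lambda+\eps^2\nabla_v(\phi+m\Delta\lambda)+\cO(\eps^4),
\end{aligned}
\end{equation}
and the first expansion can be differentiated in time. Moreover $s=\nabla_v\lambda+\cO_0(\eps)$. By \eqref{eq:taylor} we get $\bar b=b+\cO_0(\eps)$, which proves \ref{FC}. Estimate \ref{FD} follows from these bounds and the identity
$$
\frac{\p_tF+\DIV(\bar bF)}F=\eps^2(\p_t+b\cdot\nabla)\phi^\eps+\DIV(\bar b-b)+(\bar b-b)\cdot\nabla\log F .
$$

\underline{Choice of $\phi$ and proof of \ref{FE}.} By \eqref{eq:taylor} and \eqref{eq:LF}, $\bar b=b+\eps^2(b_\phi+b')+\cO(\eps^4)$, where
$$
b_\phi=\big(0,\;E[f\phi]-U[\nabla_v\phi,f]-U[\nabla_v\lambda,f\phi]\big)
$$
and $b'\in\cP$ depends neither on $\phi$ nor on $\eps$. Using \eqref{eq:b}, we find
$$
r=\eps^2\big[\p_t(f\phi)+\DIV(bf\phi+b_\phi f)-fS\big]+f\,\cO(\eps^4),
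$$
where $S=f^{-1}\big(m\p_t\Delta f+\DIV(mb\Delta f-b'f)\big)\in\cP$. The first two terms in the bracket form the linearization of \eqref{eq:VPL} at $f$ in the direction $f\phi$. Computing this linearization from \eqref{eq:nondiv}, we see that the bracket vanishes if
\begin{equation}\label{eq:corrector}
\begin{gathered}
\mathcal L\phi-2\big(a[f]\nabla_v\log f\big)\cdot\nabla_v\phi=\mathcal K\phi+S,\\
\mathcal K\phi:=8\pi f\phi-E[f\phi]\cdot\nabla_v\log f+a[f\phi]:\frac{\nabla_v^2f}{f}.
\end{gathered}
\end{equation}
The drift $a[f]\nabla_v\log f$ belongs to $\cP_0$ by \eqref{eq:av}. Choose $n'\ge2$ with $S\in\cP_{n'}$. As $\nabla\mathcal G\in L^1$ and $A\in L^1+L^\infty$, at each time
$$
\|E[f\phi]\|_{j,0}+\|a[f\phi]\|_{j,0}\le C_j\|\phi\|_{j,n'},\quad\text{hence}\quad\|\mathcal K\phi\|_{j,n'}\le C_j\|\phi\|_{j,n'}.
$$
Lemma~\ref{lem:linear} gives a solution $\phi\in\cP_{n'}$ of \eqref{eq:corrector} with $\phi(0)=m\Delta f_0/f_0$. The equation shows that $\p_t\phi\in\cP_{n'+1}$, so the previous step applies with $n=n'+1$. The statement on $LF(0)$ follows from \eqref{eq:LF}.
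\end{proof}

\section{Proof of the main result}\label{sect:proof}

Let $F$ be given by Proposition~\ref{prop:F}, and let $W=W_F$ be the weight from Lemma~\ref{lem:weights}. We set
\begin{gather*}
H=H(g|F),\qquad \mathcal H=H+\eps^8,\qquad D=(\sqrt g-\sqrt F)^2,\\
u=\log(g/F),\qquad \tau=\max\{-1,\min\{u,1\}\},\qquad Z=\{|u|>1\}.
\end{gather*}
Since $D=F(e^{u/2}-1)^2$, elementary inequalities in the variable $u$ give
\begin{equation}\label{eq:elementary}
\begin{gathered}
D\le gu-g+F\le C(1+u^+)D,\qquad |g-F|\le D+2\sqrt{FD},\\
F\tau^2+|g-F-F\tau|+(g+F)\one_Z+\frac{(g-F)^2}{F}\one_{Z^c}\le CD .
\end{gathered}
\end{equation}
On the set $\{\eps\jv>1\}$ we use $\varpi D\le\jv(g+F)$ and the Fenchel inequality $g\jv\le gu-g+Fe^{\jv}$. The integral of $Fe^{\jv}$ over this set is at most $C\eps^8$. On the complement $\varpi\le2$. Therefore
\begin{equation}\label{eq:basic}
\int\varpi D\le C\mathcal H,\qquad \|\tau\|_{L^2(W)}^2\le C\mathcal H,\qquad \eps|\nabla u|\le C\varpi ,
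\end{equation}
where the second bound follows from \eqref{eq:elementary}, and the third from \eqref{eq:loglip} and \ref{FB}. For fixed $\eps$ and $N$, the functions $g$ and $\nabla g$ decay exponentially in $v$, and $u$ grows at most quadratically. This justifies the integrations by parts below.

\begin{lem}\label{lem:comm}
Let $B$ be a smooth vector field with $\|\nabla^jB\|_\infty\le C_0\,\eps^{1-j}$ for $1\le j\le2m$. Then
$$
\Big|\int\nabla u\cdot\cC_Bg+\int\tau\,\DIV\cC_BF\Big|\le CC_0\,\mathcal H .
$$
\end{lem}

\begin{proof}
By linearity we take $C_0=1$. Then \eqref{eq:identity} gives $|\cC_Bh|\le C\eps\,k_\eps\ast|h|$. Write $g=F+h_1+h_2$, with $h_1=(g-F)\one_{Z^c}$ and $h_2=(g-F)\one_Z$. Since $\nabla u=\nabla\tau+\one_Z\nabla u$ almost everywhere, the expression to be estimated equals
$$
\int\nabla u\cdot\cC_Bh_2+\int_Z\nabla u\cdot\cC_B(F+h_1)-\int\tau\,\DIV\cC_Bh_1=:I_1+I_2+I_3 .
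$$

\underline{Term $I_1$.} The weight $\varpi$ is slowly varying and $|h_2|\le CD$. By \eqref{eq:basic},
$$
|I_1|\le C\int\varpi\,k_\eps\ast|h_2|\le C\int\varpi|h_2|\le C\mathcal H .
$$

\underline{Term $I_2$.} We have $0\le F+h_1\le3W$, $k_\eps\ast W\le CW$, and $F\le CD$ on $Z$. Hence
$$
|I_2|\le C\int_Z\varpi W\le C\int\varpi D+C\eps^8\le C\mathcal H .
$$

\underline{Term $I_3$.} By \eqref{eq:identity},
$$
\DIV\cC_Bh_1=\sum_{\alpha,i}(\eps\p_i)K^\alpha_\eps\ast\big(h_1\,\eps^{|\alpha|-1}\p^\alpha B_i\big).
$$
Each operator $(\eps\p_i)K_\eps^\alpha\ast$ is a combination of those in \eqref{eq:weightedL2}, and $|\eps^{|\alpha|-1}\p^\alpha B_i|\le 1$. As $h_1^2/W\le CD$, we conclude that
\[
|I_3|\le C\|\tau\|_{L^2(W)}\|h_1\|_{L^2(1/W)}\le C\mathcal H.\qedhere
\]
\end{proof}

We shall apply Lemma~\ref{lem:comm} to the field generated by the particles when the smooth function $s$ is used in the collision force:
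$$
B=\big(v,\;E_\eps[\mu]-U_\eps[s,\mu]\big)=\bar b+\tilde b,\qquad \tilde b=(0,\tilde E-\tilde U).
$$
Here $\tilde E=E_\eps[L(g-F)]$ and $\tilde U=U_\eps[s,L(g-F)]$.

\begin{lem}\label{lem:force}
At any time when $H\le\eps^5$, we have
\begin{gather}
\|\nabla^j\tilde b\|_\infty\le C\eps^{1-j}\qquad\text{for }0\le j\le2m,\label{eq:force1}\\
\|\tilde E\|^2_{L^2(\T^3)}+\int\big(|\tilde b|^2+|\DIV\tilde b|^2\big)e^{-|v|}\diff z\le CH.\label{eq:force2}
\end{gather}
\end{lem}

\begin{proof}
Write $\varphi^\sharp(x,v)=\eps^{-3}\int_{|x-x_*|\le\eps}|\varphi(x_*,v)|\diff x_*$ and $\eta(x)=\int D^\sharp(x,v)\diff v$. Then
\begin{equation}\label{eq:eta}
\eta\le\eps^{-3}H\le\eps^2,\qquad \int_{\T^3}\eta\diff x\le CH .
\end{equation}
By \eqref{eq:elementary}, \ref{FB} and the Cauchy-Schwarz inequality, $(g-F)^\sharp\le D^\sharp+G$ with $G=Ce^{-|v|}(D^\sharp)^{1/2}$. For each $x$,
\begin{equation}\label{eq:local}
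\|D^\sharp\|_{L^1_v}=\eta,\qquad \|G\|_{L^1_v}+\|G\|_{L^2_v}\le C\sqrt\eta .
\end{equation}

\underline{The collision force.} Moving $L$ onto the kernel gives
\begin{gather*}
\tilde U(z)=\int L_{z_*}\Gamma(z,z_*)\,(g-F)(z_*)\diff z_*,\\
\Gamma(z,z_*)=\psi_\eps(x-x_*)A_\eps(v-v_*)\big(s(z)-s(z_*)\big).
\end{gather*}
Let $d(\xi)=|\xi|+\eps$. We have $|\nabla^jA_\eps|\le C_j\,d^{-1-j}$, and $s$ is bounded in $\cP_0$. Thus each derivative of $\Gamma$ costs at most a factor $C/\eps$, and applying $L$ costs only a constant. It follows that
\begin{align*}
|\nabla^j\tilde U|&\le C\eps^{-j}\,d^{-1}\ast_v(D^\sharp+G),\\
|\nabla_v\tilde U|&\le C\,(d^{-1}+d^{-2})\ast_v(D^\sharp+G).
\end{align*}
The function $d^{-1}$ is at most $1/\eps$ and is bounded in $L^2+L^\infty$. By \eqref{eq:eta} and \eqref{eq:local},
\begin{equation}\label{eq:U1}
|\nabla^j\tilde U|\le C\eps^{-j}\big(\eta/\eps+\sqrt\eta\big)\le C\eps^{-j}\sqrt\eta .
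\end{equation}
Next, $d^{-1}+d^{-2}\le2+2J$ with $J=d^{-2}\one_{|\xi|\le1}$, and $\|J\|_{L^1}\le C$, $\|J\|_{L^2}\le C\eps^{-1/2}$. Young's inequality gives $\|J\ast_v(D^\sharp+G)\|_{L^2_v}\le C(\eps^{-1/2}\eta+\sqrt\eta)\le C\sqrt\eta$. Hence
\begin{equation}\label{eq:U2}
\int|\nabla_v\tilde U|^2e^{-|v|}\diff v\le C\eta .
\end{equation}

\underline{The electric field.} We have
$$
\tilde E=-\kappa\,\nabla\mathcal G\ast\big((1-\eps^2\Delta_x)^m\psi_\eps\big)\ast\int(g-F)\diff v .
$$
So \eqref{eq:eta} and \eqref{eq:local} yield
\begin{equation}\label{eq:E1}
|\nabla^j\tilde E|\le C\eps^{-j}\,|\nabla\mathcal G|\ast\sqrt\eta,\qquad\text{where }\nabla\mathcal G\in L^1(\T^3).
\end{equation}

Estimate \eqref{eq:force1} follows from \eqref{eq:U1}, \eqref{eq:E1} and $\sqrt\eta\le\eps$. Since $\tilde b$ has no $x$-component, $\DIV\tilde b=-\DIV_v\tilde U$. Then \eqref{eq:force2} follows from \eqref{eq:U1}--\eqref{eq:E1} and the second bound in \eqref{eq:eta}.
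\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{The entropy inequality.} The function $H$ is $C^1$ in time, and
$$
\frac{\diff H}{\diff t}=\sum_pw_p\,\dot z_p\cdot\nabla(\omega_\eps\ast u)(z_p)-\int(g-F)\,\p_t\log F .
$$
Let $\sigma=\nabla_v\omega_\eps\ast u$. Then $\nabla_v\omega_\eps\ast\log g=\sigma+s-\beta v$. Since $U_\eps[v,\mu]=0$, the scheme reads $\dot z_p=B(z_p)-(0,U_\eps[\sigma,\mu](z_p))$. By symmetry, with $\sigma_*=\sigma(z_*)$,
$$
\int\sigma\cdot U_\eps[\sigma,\mu]\diff\mu=\frac12\iint\psi_\eps(x-x_*)\,(\sigma-\sigma_*)\cdot A_\eps(v-v_*)(\sigma-\sigma_*)\diff\mu\diff\mu_*\ge0 .
$$
We discard this term. By Lemma~\ref{lem:identity},
$$
\int B\cdot\nabla(\omega_\eps\ast u)\diff\mu=\int\nabla u\cdot\omega_\eps\ast(B\,Lg)=\int g\,\nabla u\cdot B+\int\nabla u\cdot\cC_Bg .
$$
As $g\nabla u=F\,\nabla(g/F-1)$, an integration by parts gives
\begin{equation}\label{eq:entropy}
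\frac{\diff H}{\diff t}\le-\int(g-F)\frac RF+\int\nabla u\cdot\cC_Bg,\qquad R:=\p_tF+\DIV(BF).
\end{equation}

\underline{The estimate when $H\le\eps^5$.} By \ref{FB}, \ref{FD} and \eqref{eq:force1}, we have $|R|\le C\varpi F$. By \eqref{eq:elementary} and \eqref{eq:basic}, replacing $g-F$ by $F\tau$ in the first integral of \eqref{eq:entropy} costs at most $C\mathcal H$. By \ref{FC} and \eqref{eq:force1}, Lemma~\ref{lem:comm} applies to $B$ with $C_0$ independent of $\eps$. Hence
$$
\frac{\diff H}{\diff t}\le C\mathcal H-\int\tau\,\big(R+\DIV\cC_BF\big).
$$
Lemma~\ref{lem:identity}, now with $h=F$, shows that
$$
R+\DIV\cC_BF=\p_tF+\DIV\omega_\eps\ast(B\,LF)=\omega_\eps\ast\big(r+\DIV(\tilde b\,LF)\big).
$$
By \ref{FE} and $W\ge F\ge f/2$, we have $\|r\|_{L^2(1/W)}\le C\eps^4$. By \ref{FB} and \eqref{eq:force2},
$$
\|\DIV(\tilde b\,LF)\|^2_{L^2(1/W)}\le C\int\big(|\tilde b|^2+|\DIV\tilde b|^2\big)\jv^{4m+2}F\le CH .
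$$
The Cauchy-Schwarz inequality, \eqref{eq:weightedL2} and \eqref{eq:basic} now give
\begin{equation}\label{eq:gronwall}
\frac{\diff H}{\diff t}\le C\,(H+\eps^8)\qquad\text{whenever }H\le\eps^5 .
\end{equation}

\underline{The initial error.} Let $\bar g=\omega_\eps\ast f_0$. By \ref{FE}, $|F(0)-\bar g|\le C\eps^4\,\omega_\eps\ast(\jv^nf_0)$ for some $n$. The Cauchy-Schwarz inequality gives
$$
\big(\sqrt{F(0)}-\sqrt{\bar g}\big)^2\le\frac{(F(0)-\bar g)^2}{\bar g}\le C\eps^8\,\omega_\eps\ast(\jv^{2n}f_0).
$$
With Assumption~\ref{ass:particles}, this yields $\int\jv^2D(0)\le C\eps^5|\log\eps|^{-2}$. The same assumption gives $\mu(\Omega)\le4$. So \eqref{eq:loglip} and \ref{FB} imply $1+u^+\le C|\log\eps|\jv^2$. By \eqref{eq:elementary},
$$
H(0)\le C\eps^5/|\log\eps| .
$$

\underline{The conclusion.} For small $\eps$ we have $H(0)<\eps^5$. On any interval $[0,t]$ where $H\le\eps^5$, Gronwall's lemma and \eqref{eq:gronwall} give $H\le Ce^{CT}\eps^5/|\log\eps|$. This is less than $\eps^5/2$ if $\eps\le\eps_0$. By continuity, $H\le\eps^5$ on all of $[0,T]$.

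By \eqref{eq:elementary}, $\|g-F\|_{L^1}\le C\eps^{5/2}$. Together with \ref{FA}, this proves \eqref{eq:expansion} with $f_1=f\phi$, and $f_1(0)=m\Delta f_0\not\equiv0$. The $L^1$ bound in \eqref{eq:main} follows. The bound on the field follows from \eqref{eq:force2} and $E_\eps[LF]=E[f]+\cO_0(\eps^2)$. Finally,
$$
H(g|f)=H+\int(g-F)\log\frac Ff+H(F|f)\le CH+C\eps^2\sqrt H+C\eps^4\le C\eps^4,
$$
where we used \ref{FA} and $|g-F|\le D+2\sqrt{FD}$.
\end{proof}

\begin{rem}
The theorem remains true if \eqref{eq:scheme} is solved only up to residuals $e_p(t)\in\R^6$ with $\int_0^T\sum_pw_p\langle v_p\rangle|e_p|\diff t\le\eps^7$. Such residuals come, for instance, from time stepping or from a quadrature of $\nabla_v\omega_\eps\ast\log g$. Indeed, by \eqref{eq:basic} they add to \eqref{eq:gronwall} a term whose time integral is at most $C\eps^6$.
\end{rem}

\section{Extension to several species}\label{sect:system}

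Consider finitely many species with masses $M_i>0$, charges $q_i\in\R$ and collision strengths $c_{ij}=c_{ji}\ge0$. The system is
\begin{equation}\label{eq:system}
\begin{gathered}
\p_tf^i+v\cdot\nabla_xf^i+\DIV_v(\mathcal F^if^i)=0,\qquad S^i=M_i^{-1}\nabla_v\log f^i,\\
\mathcal F^i=\frac{q_i}{M_i}E\Big[\sum_jq_jf^j\Big]-\sum_j\frac{c_{ij}}{M_i}\big(a[f^j]S^i-a[S^jf^j]\big).
\end{gathered}
\end{equation}
Each species has an empirical measure $\mu^i$ and a density $g^i=\omega_\eps\ast\mu^i$. The acceleration of its particles is obtained from $\mathcal F^i$ by replacing $E$, $a$, $f^j$ and $S^j$ with $E_\eps$, $a_\eps$, $\mu^j$ and $M_j^{-1}\nabla_v\omega_\eps\ast\log g^j$. For a method of this kind in the homogeneous case, see \cite{CHV}.

\begin{thm}\label{thm:system}
Let $f^i\in C^1([0,T];\mathcal S(\Omega))$ be a nonnegative solution of \eqref{eq:system}. Suppose that each $f^i(0)$ is as in Assumption~\ref{ass:f} with $\beta$ replaced by $\beta M_i$, for a common $\beta>0$. Suppose also that the particles of each species satisfy Assumption~\ref{ass:particles}. Then the conclusions of Theorem~\ref{thm:main} hold for every $g^i$ and for the total electric field.
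\end{thm}

\begin{proof}
We list the changes. In nondivergence form, the collision operator of species $i$ is
$$
\sum_j\frac{c_{ij}}{M_i}\Big(\frac{a[f^j]:\nabla_v^2f^i}{M_i}+\Big(\frac1{M_i}-\frac1{M_j}\Big)a[\nabla_vf^j]\cdot\nabla_vf^i+\frac{8\pi}{M_j}f^if^j\Big).
$$
The first order term is new. As in \eqref{eq:av}, both $a[\nabla_vf^j]$ and $v\cdot a[\nabla_vf^j]$ belong to $\cP_0$. So the proof of Proposition~\ref{prop:log} applies with the weight
$$
\Psi^i=\exp\big(-\beta(M_i|v|^2/2+q_i\Phi)+\lambda^i_0(0,v)\big),\qquad \Phi=\Phi\Big[\sum_jq_jf^j\Big].
$$

In Proposition~\ref{prop:F} we take $s^i=M_i^{-1}\nabla_v\omega_\eps\ast\log F^i+\beta v$. The term $\beta v$ is the same for all species, so it drops out of all collision forces. The corrector equations \eqref{eq:corrector} are coupled only through $\mathcal K$, which now also contains the terms $a[\nabla_v(f^j\phi^j)]\cdot\nabla_v\log f^i$. They lose no derivative, because $a[\nabla_vh]=(\DIV A)\ast_vh$ and $\DIV A=-2\xi/|\xi|^3\in L^1+L^\infty$. Thus Lemma~\ref{lem:linear} applies.

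Let $H=\sum_iH(g^i|F^i)$. Lemma~\ref{lem:comm} is used for each species separately. In Lemma~\ref{lem:force} the kernel $\Gamma$ contains $s^i(z)-s^j(z_*)$, and only the boundedness of these functions in $\cP_0$ was used. Finally, with $\sigma^i=M_i^{-1}\nabla_v\omega_\eps\ast\log(g^i/F^i)$, the discarded term is
$$
\frac12\sum_{i,j}c_{ij}\iint\psi_\eps(x-x_*)\,(\sigma^i-\sigma^j_*)\cdot A_\eps(v-v_*)(\sigma^i-\sigma^j_*)\diff\mu^i\diff\mu^j_*\ge0 .
$$
Summing over the species gives \eqref{eq:gronwall}, and the rest of the proof is unchanged.
\end{proof}

\appendix
\section{Linear degenerate parabolic equations}\label{app:linear}

We use the following classical theorem of Oleinik \cite{Oleinik}, see also \cite[Section 3.2]{SV}. Consider on $[0,T]\times\R^d$ the equation
$$
\p_t\varphi=\mathsf a:\nabla^2\varphi+\mathsf b\cdot\nabla\varphi+\mathsf c\,\varphi+S,\qquad\varphi(0)=\varphi_0,
$$
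where $\mathsf a$ is symmetric and nonnegative. Suppose that the coefficients, the data and all their space derivatives are bounded and continuous. Then there is a unique bounded classical solution, and the comparison principle holds in this class. The space derivatives of the solution are continuous, and
\begin{equation}\label{eq:oleinik}
\|\varphi(t)\|_{C^j}\le C_j\Big(\|\varphi_0\|_{C^j}+\int_0^t\|S(t')\|_{C^j}\diff t'\Big)\qquad\text{for all }j\ge0 .
\end{equation}

\begin{lem}\label{lem:linear}
Let $\mathcal M=\p_t+v\cdot\nabla_x+\mathsf b\cdot\nabla_v-\mathsf a:\nabla_v^2$, with $\mathsf a,\mathsf b\in\cP_0$ and $\mathsf a$ symmetric and nonnegative. Let $\mathcal K:\cP_n\to\cP_n$ be linear, with $\|(\mathcal K\varphi)(t)\|_{j,n}\le C_j\|\varphi(t)\|_{j,n}$ for all $j$ and $t$. For $S,\varphi_0\in\cP_n$, the problem
$$
\mathcal M\varphi=\mathcal K\varphi+S,\qquad\varphi(0)=\varphi_0,
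$$
has a solution in $\cP_n$. The same holds for finitely many such equations coupled through $\mathcal K$. For a single equation in which $\mathcal K$ is multiplication by an element of $\cP_0$, bounded classical solutions obey the comparison principle.
\end{lem}

\begin{proof}
The substitution $\varphi(t,x,v)=\jv^n\tilde\varphi(t,x-tv,v)$ removes the term $v\cdot\nabla_x$ and turns $\nabla_v$ into $\nabla_v-t\nabla_x$. The resulting operator satisfies the hypotheses above. With $n=0$ this gives the comparison principle. For $\mathcal K=0$ it gives existence, together with \eqref{eq:oleinik} in the norms $\|\cdot\|_{j,n}$.

In general we solve $\mathcal M\varphi^{l+1}=\mathcal K\varphi^l+S$ with $\varphi^{l+1}(0)=\varphi_0$, starting from $\varphi^0=0$. By \eqref{eq:oleinik}, $\|(\varphi^{l+1}-\varphi^l)(t)\|_{j,n}\le C_j(C_jt)^l/l!$ for each $j$. So the iterates converge in $\cP_n$ to a solution. The argument for coupled equations is the same.
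\end{proof}

\end{document}
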